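# Charge transfer excitons in optical absorption spectra of long C₆₀-polymers: exact results at weak interactions

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Charge-transfer (CT) exciton effects are investigated for arbitrarily long C₆₀-polymers. We use Harigaya's tight-binding model with long-range Coulomb interactions, and treat its exact eigenstates. We prove that, away from finitely many energies, the Frenkel-like excitations have an oscillator strength per molecule which is at most quadratic in the interaction strength. This holds for every nonzero conjugation and every doping, uniformly in the chain length. We also show that, for long chains and weak interactions, the Frenkel-like excitations above any fixed energy carry less than 47% of the total strength. The latter bound covers the neutral and the one-electron doped polymers, except at finitely many values of the conjugation parameter. Thus the molecular excitons, which dominate in the calculations on two molecules, are in the minority in this regime.

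## I. INTRODUCTION

C₆₀ molecules form linear polymers, in which neighboring cages are joined by four-membered rings. Harigaya¹ studied their optical spectra by the Hartree-Fock approximation and the single-excitation configuration interaction (CI) method. He called an excitation CT-like when the electron and hole lie on different molecules with probability above 1/2. For two molecules, he found that the Frenkel-like excitations dominate. The CT-component saturates and then falls as the conjugation grows, and it is reduced by doping. A truncated calculation on three molecules suggested that the electron-hole separation saturates in larger systems too.

Since then, time-dependent density functional theory has been applied to rows of up to seven unbonded molecules,²,³ and the GW-Bethe-Salpeter method to a polymerized monolayer.⁴ Infinite chains have been solved for a single electron-hole pair with two orbitals per molecule, by Merrifield⁵ and by Manrho, Jansen, and Knoester.⁶ The latter work obtains the weight of the electron-hole continuum, and is the closest to ours in its aim. The coexistence of flat and dispersive bands in the C₆₀-polymer is known from band calculations.⁷ We are not aware of a bound on the CT-component of a long polymer, or of any such bound for exact many-electron states.

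In this paper, we shall remove both the restriction on the size and the single-excitation approximation. All 60 orbitals per molecule and the unscreened Coulomb tail are retained. The price is that our bounds are informative only for weak interactions.

Our main conclusions are as follows. (1) Outside a finite set of energies, the absorption is CT-like up to a correction quadratic in the interaction. The electron-hole separation exceeds any prescribed distance, in both neutral and doped chains. (2) The Frenkel-like share of the total strength is below 0.47. For the neutral insulators, the CT-component is above 0.53 at small, intermediate, and nearly maximal conjugations.

The model is given in Sec. II. Conclusion (1) is proved in Sec. III, and conclusion (2) in Sec. IV. Section V is the summary. The molecular oscillator strengths which we need are derived in the Appendix.

## II. MODEL

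We consider a periodic chain of $N$ molecules with
$$H=H_0+\lambda H_1,\qquad 0\le\lambda\le1. \tag{1}$$
The hopping term $H_0=\sum h_{mm'}c^\dagger_{m\sigma}c_{m'\sigma}$ is that of Ref. 1. Here $m=(l,i)$ is the $i$th site of the $l$th molecule. The sites 1, 2 and 3, 4 form two opposite hexagon-hexagon bonds of the cage, with the hopping $-(1-a)t$. The bonds $(l,1)$–$(l+1,3)$ and $(l,2)$–$(l+1,4)$ have $-at$. All other cage bonds have $-t$. We fix the conjugation parameter in $0<a\le1$. The interaction is
$$H_1=U\sum_m\Big(n_{m\uparrow}-\frac{n_{\rm el}}2\Big)\Big(n_{m\downarrow}-\frac{n_{\rm el}}2\Big)+\frac12\sum_{m\ne m'}W(r_{mm'})(n_m-n_{\rm el})(n_{m'}-n_{\rm el}), \tag{2}$$
where $W(r)=[U^{-2}+(r/r_0V)^2]^{-1/2}$ is the Ohno potential, $r_0=1.433$ Å, and $n_{\rm el}$ is the mean number of electrons per site. Distances refer to the nearest periodic image. Any fixed $U,V>0$ may be used. With $U=4t$ and $V=2t$, the value $\lambda=1$ corresponds to Ref. 1.

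We take the bond lengths of Ref. 1. Fifty-six atoms lie on an icosahedral cage with the bonds $d_{\rm p}=1.45$ Å (pentagon edges) and $d_{\rm h}=1.40$ Å. The sites 1–4 are displaced with $D_{2h}$ symmetry. The ring bonds are 1.90 Å within a molecule and 1.44 Å between molecules, and the eight adjoining bonds are 1.51 Å. The period is denoted by $d_0$. The $x$-axis is along the chain, and the rings lie in the plane $y=0$.

Let $|\kappa\rangle$ be any orthonormal basis of common eigenstates of $H$ and the translation, at fixed electron number. Let $|0\rangle$ be a ground state in this basis, and let $\omega_\kappa$ be the excitation energies. The oscillator strength per molecule, summed over polarizations, is
$$f_\kappa=\frac{2}{N\omega_\kappa}\sum_{\alpha=x,y,z}|\langle0|J_\alpha|\kappa\rangle|^2,\qquad 
\mathbf J=i\sum h_{mm'}(\mathbf r_{m'}-\mathbf r_m)c^\dagger_{m\sigma}c_{m'\sigma}, \tag{3}$$
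for $\omega_\kappa>0$. Only the states with the momentum of $|0\rangle$ contribute. The total strength, including the Drude weight at zero frequency, is given by the $f$-sum rule:⁸
$$S=\frac1N\sum_{\rm bonds}t_bd_b^2\,p_b . \tag{4}$$
Here $-t_b$ and $d_b$ are the hopping and the length of a bond, and $p_b=\sum_\sigma\langle c^\dagger_{m\sigma}c_{m'\sigma}+{\rm H.c.}\rangle$.

Following Plasser and Lischka,⁹ we locate the electron and hole by the transition density matrix,
$$X_{\kappa\sigma}(n)_{ij}=N^{-1/2}\sum_l\langle0|c^\dagger_{l,j,\sigma}c_{l+n,i,\sigma}|\kappa\rangle . \tag{5}$$
Its norm is the Euclidean norm over $n,i,j,\sigma$. Let $\Pi_\ell$ project on $|n|\le\ell$. The probability that the electron and hole are at most $\ell$ molecules apart is
$$P_\kappa(\ell)=\|\Pi_\ell X_\kappa\|^2/\|X_\kappa\|^2 . \tag{6}$$
An excitation is Frenkel-like if $P_\kappa(0)\ge1/2$, and CT-like otherwise. For single-excitation CI states, $X_\kappa$ is the CI amplitude in the site basis, so this is the criterion of Ref. 1.

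We write $f(I)$, $f_{\rm F}(I)$, and $f_{\rm CT}(I)$ for the total, Frenkel-like, and CT-like strengths with $\omega_\kappa\in I$. The letter $C$ denotes constants independent of $N$, $\lambda$, and the electron number. Equations (3) and (5) give
$$f_\kappa\le C\|X_\kappa\|^2/\omega_\kappa . \tag{7}$$

## III. CT-EXCITONS IN THE ABSORPTION CONTINUUM

Let $h(k)$ be the $60\times60$ Bloch matrix of $H_0$. Its eigenvalues $E_\nu(k)$ can be labeled analytically in $k$. Let $\Lambda$ be the finite set of values of those differences $E_\nu(k)-E_{\nu'}(k)$ which do not depend on $k$.

**Theorem 1.** *Fix $\ell\ge0$, $0<\theta\le1$, and a closed set $I$ of positive energies which is bounded away from zero and disjoint from $\Lambda$. There are $C$ and $N_0$ such that*
$$\sum_{\omega_\kappa\in I,\;P_\kappa(\ell)\ge\theta}f_\kappa\le C\lambda^2 \tag{8}$$
*for all $N\ge N_0$, all $0\le\lambda\le1$, and every electron number. In particular, $f_{\rm F}(I)\le C\lambda^2$.*

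Ordinary perturbation theory cannot give this result, because $\lambda H_1$ is extensive and the ground state may be gapless. We shall use a sum rule for the error in the free equation of motion.

### A. Uniform sum rule

Let $Q_l=\sum_i(n_{l,i}-n_{\rm el})$. Expanding the Ohno potential at large distances, we have
$$H_1=\sum_{l,l'}\bar W(l-l')Q_lQ_{l'}+H_1',\qquad \bar W(n)=\frac{r_0V}{2d_0(1+|n|)}, \tag{9}$$
where $|n|$ is the distance on the ring. The remainder $H_1'$ is a sum of products of two site densities, with coefficients $O((1+|l-l'|)^{-2})$.

Define a *block* as a number-conserving operator of norm at most one, supported on at most $D$ consecutive molecules. Call an operator *regular* if it is the sum of all translates of $\sum_\beta c_\beta\, b_{\beta1}\cdots b_{\beta q}$. Here the $b$'s are blocks, possibly far apart, and $D$, $q$, and $\sum|c_\beta|$ are bounded independently of $N$. A regular operator has norm at most $CN$. The operators $H_0$ and $J_\alpha$ are regular.

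**Lemma 1.** *If $Z$ and $Z'$ are regular, so are $[Z,Z']$ and $[H_1,Z]$.*

*Proof.* Blocks with disjoint supports commute. Two products of blocks overlap for at most $2Dq^2$ relative translations. This proves the first claim.

For the second claim, the Leibniz rule reduces the problem to one block $b$, supported on an interval $K$ containing a molecule $l_0$. Since $b$ commutes with $\sum_{l\in K}Q_l$, the terms of Eq. (9) which couple $K$ to a molecule $l'\notin K$ give
$$2\sum_{l\in K}\big[\bar W(l-l')-\bar W(l_0-l')\big]\,[Q_l,b]\,Q_{l'} .$$
The coefficients are $O((1+|l_0-l'|)^{-2})$, as are those from $H_1'$. Hence $[H_1,b]$ is a sum of products of two blocks with absolutely summable coefficients. ∎

We combine this with the double-commutator sum rule, familiar from the single-mode approximation.¹⁰ For regular $Z$,
$$\sum_\kappa\omega_\kappa|\langle0|Z|\kappa\rangle|^2\le\langle0|[Z,[H,Z^\dagger]]|0\rangle\le CN . \tag{10}$$
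The first inequality holds because the middle term is $\sum_\kappa\omega_\kappa(|\langle0|Z|\kappa\rangle|^2+|\langle\kappa|Z|0\rangle|^2)$. No gap or decay of correlations is needed.

### B. Free electron-hole pair

Let $\mathcal L$ be the commutator with $h$, acting on square-summable sequences $X(n)$, $n\in\mathbb Z$. It is bounded, and couples $n$ only to $n$ and $n\pm1$. In momentum space it multiplies the band matrix elements of $X$ by $E_\nu(k)-E_{\nu'}(k)$. A nonconstant analytic function takes any given value only at isolated points. Hence $\Lambda$ is the set of eigenvalues of $\mathcal L$.

The next lemma is a finite-volume form of the escape of continuum states from bounded regions.¹¹

**Lemma 2.** *For every $\delta>0$ there are $M\ge\ell$ and $C$ such that, for all $\omega\in I$ and all $X$,*
$$\|\Pi_\ell X\|\le\delta\|X\|+C\|\Pi_M(\mathcal L-\omega)X\| . \tag{11}$$
*The inequality also holds on rings with $N\ge2M+3$.*

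*Proof.* Otherwise, for each large $M$, there are $\omega_M\in I$ and $X_M$ with
$$\|\Pi_\ell X_M\|=1,\qquad \|X_M\|\le1/\delta,\qquad \|\Pi_M(\mathcal L-\omega_M)X_M\|\le1/M .$$
These imply $\omega_M\le\|\mathcal L\|/\delta+1$. Along a subsequence, $\omega_M\to\omega\in I$ and $X_M$ converges weakly to some $X$. Since $\Pi_\ell$ has finite rank, $\|\Pi_\ell X\|=1$. Also $(\mathcal L-\omega)X=0$, which contradicts $\omega\notin\Lambda$.

On a ring, we restrict $X$ to $|n|\le M+1$ and extend it by zero. This does not increase $\|X\|$, and it leaves the other two norms in Eq. (11) unchanged. ∎

### C. Proof of Theorem 1

Let $O=\sum_lc^\dagger_{l,j,\sigma}c_{l+n,i,\sigma}$. The identity $\omega_\kappa\langle0|O|\kappa\rangle=\langle0|[O,H]|\kappa\rangle$ gives the exact equation
$$(\omega_\kappa-\mathcal L)X_\kappa=\lambda Y_\kappa,\qquad Y_{\kappa\sigma}(n)_{ij}=N^{-1/2}\langle0|[O,H_1]|\kappa\rangle . \tag{12}$$
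Apply Lemma 2 with $\delta=\sqrt\theta/2$. If $\omega_\kappa\in I$ and $P_\kappa(\ell)\ge\theta$, then
$$\tfrac12\sqrt\theta\,\|X_\kappa\|\le C\lambda\|\Pi_MY_\kappa\| .$$
By Eq. (7), the left side of Eq. (8) is therefore at most
$$C\lambda^2(\min I)^{-2}\sum_\kappa\omega_\kappa\|\Pi_MY_\kappa\|^2 .$$
Only a fixed number of operators $[O,H_1]$ occur, and each is regular by Lemma 1. Equation (10) bounds the last sum by a constant. ∎

### D. Single-excitation CI

In the approximation of Ref. 1 the conclusion is stronger. Take any Hartree-Fock solution which is invariant under translation by one molecule.

The Fock operator differs from $h$ by $O(\lambda)$ in norm. Indeed, the monopole term of Eq. (9) gives no Hartree potential, because $\langle Q_l\rangle=0$. The exchange term is bounded by the row sums
$$\sum_{m'}|W_{mm'}\rho_{mm'}|\le\Big(\sum_{m'}W_{mm'}^2\Big)^{1/2}\le C,$$
where $\rho$ is the density matrix.

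The CI kernel is also $O(\lambda)$ on amplitudes of zero momentum. Its attractive part multiplies $X$ by the bounded function $W$. Its monopole exchange part vanishes, because the transition charge of each molecule is zero.

Thus $\|(\mathcal L-\omega_\kappa)X_\kappa\|\le C\lambda\|X_\kappa\|$. By Lemma 2, for small $\lambda$ and $N\ge N_0$ there is no optically allowed Frenkel-like CI state in $I$ at all.

## IV. CT-COMPONENT OF C₆₀-POLYMERS

Next, we determine how much strength can remain at the energies $\Lambda$.

**Theorem 2.** *Let $N\to\infty$ and $\lambda\to0$, at any relative rate, with the electron number per molecule tending to $60+n_{\rm d}$, $0\le n_{\rm d}\le1$. For all $a\in(0,1]$ outside a finite set, and for every $\omega_0>0$,*
$$\limsup\frac{f_{\rm F}([\omega_0,\infty))}{S}<0.47 . \tag{13}$$
*If in addition $n_{\rm d}=0$, and $a\le0.7$ or $a\ge0.99$, then $H_0$ has a gap. For $\omega_0$ below this gap, $f([\omega_0,\infty))/S\to1$ and*
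$$\liminf\frac{f_{\rm CT}([\omega_0,\infty))}{f([\omega_0,\infty))}>0.53 . \tag{14}$$

### A. Flat bands

The molecular Hamiltonian is $-tA$ with $A=A_{\rm p}+A_{\rm h}$. The two terms are the adjacency matrices of the pentagon edges and of the hexagon-hexagon bonds. The spectrum of $A_{\rm p}+\eta A_{\rm h}$ is known exactly.¹² With $\tau=(1+\sqrt5)/2$ and $\xi=\epsilon-\eta$, the eigenvalues $\epsilon$ are the zeros of
$$\begin{aligned}
&a_g:\ \epsilon-2-\eta, && t_{1g}:\ \epsilon-\tau^{-1}+\eta,\\
&t_{1u}:\ (\epsilon-2)(\epsilon-\tau^{-1})-\eta^2-\tau^{-1}\eta, && g_g:\ \epsilon^2+\epsilon-1-\eta^2,\\
&g_u:\ \epsilon^2+\epsilon-(1+\eta)^2, && h_u:\ \epsilon^2+\epsilon-1+\eta-\eta^2,\\
&h_g:\ \xi^3-\xi^2-3\xi+2+2\eta(\xi^2-1).
\end{aligned}$$
The $t_{2g}$ and $t_{2u}$ factors follow from the $t_{1g}$ and $t_{1u}$ factors by $\tau^{-1}\to-\tau$. Table I lists $\epsilon$ and $b=\langle A_{\rm h}\rangle=d\epsilon/d\eta$ at $\eta=1$.

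**TABLE I.** Molecular levels. The multiplicities $m$ are 1, 3, 4, and 5 for $a$, $t$, $g$, and $h$.

| occupied | $\epsilon$ | $b$ | empty | $\epsilon$ | $b$ |
|---|---|---|---|---|---|
| $a_g$ | 3 | 1 | $t_{1u}$ | −0.1386 | −0.9043 |
| $t_{1u}$ | 2.7566 | 0.9043 | $t_{1g}$ | −0.3820 | −1 |
| $h_g$ | 2.3028 | 0.7031 | $h_g$ | −1.3028 | −0.0365 |
| $t_{2u}$ | 1.8202 | 0.1172 | $t_{2u}$ | −1.4383 | −0.1172 |
| $g_u$ | 1.5616 | 0.9701 | $h_u$ | −1.6180 | −0.4472 |
| $g_g$ | 1 | 2/3 | $g_g$ | −2 | −2/3 |
| $h_g$ | 1 | 1/3 | $g_u$ | −2.5616 | −0.9701 |
| $h_u$ | 0.6180 | 0.4472 | $t_{2g}$ | −2.6180 | −1 |

For $s=\pm1$, put $u_s=(|1\rangle+s|2\rangle)/\sqrt2$ and $u_s'=(|3\rangle+s|4\rangle)/\sqrt2$. The two values of $s$ are the two parities under $z\to-z$. Polymerization is a rank-one perturbation in each of them:
$$h(k)=-tA+at\sum_{s=\pm1}s\,|v_s\rangle\langle v_s|,\qquad v_s=u_s-se^{-ik}u_s' . \tag{15}$$

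Let $P_j$ project on one of the 15 distinct levels, with inversion parity $\pi_j=\pm1$. The inversion exchanges the sites 1 and 4, and 2 and 3. So $P_ju_s'=s\pi_jP_ju_s$. All sites and all hexagon-hexagon bonds of the molecule are equivalent, which gives
$$\|P_ju_s\|^2=m_j(1+sb_j)/60 .$$
For $\epsilon=1$ the two multiplets are added.

By Table I, the nonzero vectors $P_ju_s$ span sectors of dimension 13 for $s=+$ and 14 for $s=-$. Their orthogonal complement is spanned by 33 molecular orbitals which vanish on the sites 1–4. These *flat orbitals* give flat bands whose energies do not depend on $a$. Seventeen of them belong to occupied levels.

In sector $s$, the band energies $-t\epsilon$ solve
$$D_s(\epsilon)\Big\{1+sa\big[(1-\cos k)\,G^s_g(\epsilon)+(1+\cos k)\,G^s_u(\epsilon)\big]\Big\}=0, \tag{16}$$
$$G^s_{g,u}(\epsilon)=\sum_{j\in g,u}\frac{m_j(1+sb_j)}{30(\epsilon-\epsilon_j)} .$$
Here $D_s$ is the characteristic polynomial of $A$ in the sector. Write Eq. (16) as $\alpha_s(\epsilon)+\beta_s(\epsilon)\cos k=0$. The polynomial $\alpha_s$ has degree 13 or 14. The polynomial $\beta_s$ is nonzero and has lower degree.

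A common root of $\alpha_s$ and $\beta_s$ cannot be a root of $D_s$, and so it requires $G_g^s=G_u^s=-s/2a$. The first equality has finitely many solutions, which do not depend on $a$. Thus a common root occurs for only finitely many $a$. These are the values excluded in Theorem 2.

For every other $a$, the 27 bands of Eq. (16) are nonconstant. Moreover, no two of them differ by a nonzero constant $\omega$. If they did, the rational functions $\Phi_s=-\alpha_s/\beta_s$ would satisfy $\Phi_s(\epsilon)=\Phi_{s'}(\epsilon+\omega/t)$ identically. For $s\ne s'$ their degrees differ. For $s=s'$ a nonconstant rational function would be periodic. Therefore, only transitions between flat orbitals have a nonzero energy independent of $k$.

Now we locate the Fermi level. By rank-one interlacing, the highest occupied band of sector $+$ and the lowest empty band of sector $-$ stay between the molecular HOMO and LUMO energies. Of the other bands, 29 lie at or below the HOMO and 29 lie at or above the LUMO. Hence, for $0\le n_{\rm d}\le1$, the Fermi level $\mu$ can be taken strictly between these two energies. The same 17 flat bands are always filled.

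The gap in Theorem 2 follows from Eq. (16). Table I gives the following values.

| $\epsilon$ | $-G_g^+$ | $-G_u^+$ | $G_g^-$ | $G_u^-$ |
|---|---|---|---|---|
| 0.15 | 0.547 | 0.699 | 0.464 | 0.707 |
| 0.10 | 0.510 | 0.629 | 0.522 | 0.875 |

At $\epsilon=0.15$, the braces in Eq. (16) are positive for all $k$ and all $a\le0.7$, so no band reaches this energy. At $\epsilon=0.10$, they are linear in $a$ and are negative for all $k$ when $a\ge0.99$. Then exactly one band of each sector has crossed this energy, in opposite directions by Eq. (15). In both cases a gap separates 30 bands from the other 30. This agrees with the reentrant insulator found numerically in a related model.¹³

### B. Limit of the spectrum

Let $P(k)$ project on the bands below $\mu$. Let $S_0$ and $f^0$ be the total strength and the absorption spectrum of this Fermi sea:
$$f^0(I)=4\int_{-\pi}^{\pi}\frac{dk}{2\pi}\sum_{\substack{E_\nu<\mu<E_{\nu'}\\ E_{\nu'}-E_\nu\in I}}\ \sum_\alpha\frac{|\langle\nu'k|J_\alpha|\nu k\rangle|^2}{E_{\nu'}-E_\nu}.$$

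**Lemma 3.** *In the limit of Theorem 2, $S\to S_0$, and the measure $\omega^2f(d\omega)$ converges weakly to $\omega^2f^0(d\omega)$.*

*Proof.* The function $\bar W(n)$ is convex and decreasing in $|n|$. It is therefore a nonnegative combination of a constant and the functions $\max(q-|n|,0)$ with $q\le N/2$. Each of these is the autocorrelation of an interval, and is positive semidefinite. Equation (9) then gives $H_1\ge-CN$.

In a Slater determinant of Bloch states, $\langle Q_l\rangle=0$ and $\langle Q_lQ_{l'}\rangle\le0$ for $l\ne l'$. So $\langle H_1\rangle\le CN$ in such a state. Let $\gamma_\sigma(k)$ be the one-particle density matrix of $|0\rangle$. Comparing with a noninteracting ground state of Bloch form, we obtain
$$\frac1N\sum_{k,\sigma,\nu}|E_\nu(k)-\mu|\;|\gamma_\sigma(k)_{\nu\nu}-P(k)_{\nu\nu}|\le C\lambda+o(1).$$
No band is constant at $\mu$. Also, $0\le\gamma\le1$ implies ${\rm Tr}(\gamma-P)^2\le\sum_\nu|\gamma_{\nu\nu}-P_{\nu\nu}|$. It follows that
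$$\frac1N\sum_{k,\sigma}{\rm Tr}\,[\gamma_\sigma(k)-P(k)]^2\to0 .$$
Hence the expectation per molecule of each translation-invariant, spin-conserving, finite-range one-body operator tends to its Fermi-sea value. In particular $S\to S_0$.

Let $Z_\alpha$ be the Hermitian operator obtained by applying $i[H,\cdot\,]$ to $J_\alpha$ $q$ times. Then
$$\int\omega^{2q+2}f(d\omega)=\frac1N\sum_\alpha\langle0|[Z_\alpha,[H,Z_\alpha]]|0\rangle .$$
By Lemma 1, replacing every $H$ by $H_0$ changes the right side by $O(\lambda)$, uniformly in $N$. What remains is a one-body expectation of the above kind. It converges to the corresponding moment of $f^0$.

Thus all moments in the variable $\omega^2$ converge. The limit measure has compact support and is determined by its moments, so weak convergence follows. ∎

Let $f_{\rm flat}$ be the total strength of the transitions between flat orbitals. By Sec. IV A, it is the sum of all point masses of $f^0$ at positive energies.

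Split $[\omega_0,\infty)$ into a small neighborhood of $\Lambda$ and the rest. The Frenkel-like strength in the rest tends to zero by Theorem 1. That in the neighborhood is at most the total strength there, which is controlled by Lemma 3. Shrinking the neighborhood, we find
$$\limsup f_{\rm F}([\omega_0,\infty))\le f_{\rm flat}. \tag{17}$$

The flat orbitals vanish on the displaced sites. So $f_{\rm flat}$ is a property of the icosahedral molecule, independent of $a$ and $n_{\rm d}$. The Appendix shows that
$$f_{\rm flat}<84.7\;t\,\text{Å}^2 . \tag{18}$$

### C. Total strength

It remains to bound $S_0$ from below. Table I gives, for the neutral molecule, $2\sum m\epsilon=93.162$ and $2\sum mb=36.060$. The latter is the sum of $p_b$ over the 30 hexagon-hexagon bonds, so each has $p_b=1.202$.

Let $-tK$ be the energy per molecule of the polymer's Fermi sea. As a trial state, take isolated molecules with $n_{\rm d}$ electrons spread evenly over the LUMO. These electrons are antibonding on the two weakened bonds, so
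$$K\ge93.16-2.405a-0.139n_{\rm d}.$$

In Eq. (4), we subtract $1.45^2=2.1025$ from every $d_b^2$. This gives
$$\frac{S_0}{t\,\text{Å}^2}=2.1025K-0.1425\sum_{28}p_b+0.1776\sum_{8}p_b+1.5075(1-a)\sum_2p_b-0.0289a\sum_2p_b .$$
The sums run over the bonds of length 1.40, 1.51, 1.90, and 1.44 Å, respectively.

Each $|p_b|\le2$, because $0\le\gamma\le1$. In addition, $\sum_8p_b\ge0$. To see this, reverse the signs of the orbitals 1–4 on all molecules. This changes the energy only through these eight bonds, and it cannot lower the ground-state energy. Consequently,
$$\frac{S_0}{t\,\text{Å}^2}\ge2.1025(93.02-2.405a)-7.98-6.03(1-a)-0.116a>181.5 . \tag{19}$$

Equations (17)–(19) give Eq. (13), since $84.7/181.5<0.467$. When $H_0$ has a gap, the Drude weight of the Fermi sea vanishes,⁸ and $f^0$ has total mass $S_0$ above the gap. Lemma 3 then gives $f([\omega_0,\infty))/S\to1$, and Eq. (14) follows. ∎

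## V. SUMMARY AND DISCUSSION

We have bounded the Frenkel-like absorption of C₆₀-polymers for exact eigenstates, uniformly in the chain length. At weak interactions, it survives only near finitely many lines. Generically these are the transitions between the 33 flat bands, and they carry less than 47% of the total strength. The remainder is CT-like, apart from the weight which goes into the Drude peak in the metallic cases. The constant $f_{\rm flat}$ in Eq. (17) is optimal. At $\lambda=0$, the flat-band excitations within one molecule, summed over the chain, are eigenstates with $P_\kappa(0)=1$ and carry exactly this strength.

In this regime, the picture obtained from two molecules does not extend to long chains. The neutral CT-component does not fall below 0.53 near $a=1$. The electron-hole separation in the continuum exceeds any fixed distance, whether or not the chain is doped.

A trace identity shows why two molecules are a special case. Consider a translation-invariant closed-shell Hartree-Fock state with 30 filled bands, at any $\lambda$. Its singlet single excitations of zero momentum span a space of dimension $900N$. The trace of $\Pi_0$ on this space is $N^{-1}\sum_k30\cdot30=900$. The mean of $P_\kappa(0)$ over the CI states is therefore exactly $1/N$. For $N=2$, this mean coincides with the threshold of the classification.

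Our results have definite limitations. The constant in Theorem 1 is not evaluated, and it depends on $a$ and $I$. We do not claim that $U=4t$, $V=2t$, $\lambda=1$ lies in the weak-interaction regime, so the numerical data of Ref. 1 are not contradicted. We have also not determined whether the CT-component is monotonic in $a$ or in the doping. The long chain at the full interaction strength remains an open problem.

## APPENDIX: OSCILLATOR STRENGTHS OF THE FLAT BANDS

We use the icosahedral molecule, with $t=1$ and lengths in Å. For two multiplets $\Gamma$ and $\Gamma'$, define
$$N_{\Gamma\Gamma'}=\sum_{\psi\in\Gamma,\,\psi'\in\Gamma'}\sum_\alpha|\langle\psi'|r_\alpha|\psi\rangle|^2 .$$
The strength from an occupied $\Gamma$ to an empty $\Gamma'$ is $f_{\Gamma\Gamma'}=4(\epsilon-\epsilon')N_{\Gamma\Gamma'}$. By Eq. (4), these strengths add up to
$$S_{\rm mol}=1.45^2(93.162-36.060)+1.40^2(36.060)<190.8 .$$

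### 1. Symmetry bounds

Call an orbital even or odd according to its parity under the mirror $y\to-y$. Odd orbitals vanish on the sites 1–4, and are flat. The character $\chi$ of the mirror is $1,0,-1$ on $t_u,g_u,h_u$, and it is $-1$ on $t_g$ and $1$ on $h_g$. Each ungerade multiplet thus has two even orbitals. These must span the same space as $P_ju_+$ and $P_ju_-$. Its flat orbitals are therefore exactly the odd ones, which make up $1/3$, $1/2$, and $3/5$ of $t_u$, $g_u$, and $h_u$.

Every allowed transition involves one ungerade multiplet. By Schur's lemma, all orbitals of this multiplet contribute equally to the strength of a pair of levels. The flat share is thus at most $3/5$ for any pair. It is at most $1/3$ for a pair involving $t_{1u}$ or $t_{2u}$.

Two further pairs have better bounds. Each polarization carries one third of $N_{\Gamma\Gamma'}$, and only $y$ anticommutes with the mirror. Inserting the odd projectors, we find that the odd-to-odd share is
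$$\frac14\Big(1-\frac\chi m-\frac{\chi'}{m'}+\frac13\Big).$$
For $h_u\to t_{1g}$ this is $7/15$, and $t_{1g}$ has no even flat orbital.

For $h_u\to h_g(-1.3028)$ it is $1/3$. This $h_g$ multiplet has one even flat orbital, which couples to the odd $h_u$ orbitals only through $y$. The vector coupling between two $h$ multiplets is unique, and is proportional to the angular momentum matrices of $L=2$. Since $L_y^2\le4$ and ${\rm Tr}\,\mathbf L^2=30$, this orbital adds at most $4/30$. The bound is again $7/15$.

Let $f_t$ be the total strength of the pairs involving $t_{1u}$ or $t_{2u}$, and let $f_h$ be that of the two pairs just considered. Then
$$f_{\rm flat}\le\tfrac35S_{\rm mol}-\tfrac4{15}f_t-\tfrac2{15}f_h . \tag{A1}$$

### 2. Three strong transitions

Label the sites by the 60 icosahedral rotations $g$, with positions $g\mathbf r_1$. In this subsection, we rotate the axes about $y$ so that $z$ is the fivefold axis of the pentagon containing $\mathbf r_1$. The bond lengths give
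$$\mathbf r_1=(\rho,0,\zeta)=(1.23344,\,0,\,3.32723).$$
The neighbors of $g$ are $gg_5^{\pm1}$ and $gg_2$. Here $g_5$ is the fivefold rotation about $z$, and
$$g_2(x,y,z)=\Big(\frac{2z-x}{\sqrt5},\,-y,\,\frac{2x+z}{\sqrt5}\Big).$$

The orbitals of an irreducible representation $R$ are the components of $\sqrt{m/60}\,R(g)w$. The vector $w$ is a unit eigenvector of $R(g_5)+R(g_5^{-1})+R(g_2)$. Averaging over $g$ projects on the invariant trilinear form $\mathcal I$, which is unique here. Hence
$$N_{\Gamma\Gamma'}=mm'\,\mathcal I(w,w',\mathbf r_1)^2/\|\mathcal I\|^2 .$$

We realize $t_1$ on vectors. The eigenvector of $t_{1g}$ is $(0,1,0)$. That of $t_{1u}(-0.1386)$ is $(0.94506,0,-0.32690)$.

We realize $h$ on traceless symmetric matrices, with the orthonormal basis given by the quadratic forms
$$q_0=\frac{2z^2-x^2-y^2}{\sqrt6},\quad q_1=\sqrt2xz,\quad q_2=\frac{x^2-y^2}{\sqrt2},\quad s_1=\sqrt2yz,\quad s_2=\sqrt2xy .$$
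The HOMO has $w=(2s_1-s_2)/\sqrt5$. On $(q_0,q_1,q_2)$, the matrix to be diagonalized is ${\rm diag}(3,\tau,-\tau^{-1})-2ee^T$ with $e=(-\sqrt3,1,1)/\sqrt5$. The $h_g$ eigenvectors are thus proportional to
$$\big(-\sqrt3/(3-\epsilon),\ 1/(\tau-\epsilon),\ -1/(\tau^{-1}+\epsilon)\big).$$

For an $h$–$t_1$ pair, $\mathcal I=w'\cdot w\,\mathbf r_1$, where $w$ is the matrix and $w'$ the vector. Here $\|\mathcal I\|^2=5$, so $N=3\mathcal I^2$.

- For $h_g(1)\to t_{1u}$, we have $w=(-0.44721,0.83555,-0.31915)$ and $w\,\mathbf r_1=(1.91264,0,-0.48619)$. Thus $\mathcal I=1.9665$, $N=11.601$, and $f>52.8$.
- For $h_u\to t_{1g}$, we have $\mathcal I=(2\zeta-\rho)/\sqrt{10}=1.7143$. Thus $N=8.816$ and $f>35.2$.

For an $h$–$h$ pair, $\mathcal I=\langle w',\mathbf r_1\cdot(\mathbf r\times\nabla)w\rangle$ and $\|\mathcal I\|^2=30$, so $N=5\mathcal I^2/6$. For the HOMO,
$$\sqrt5\;\mathbf r_1\cdot(\mathbf r\times\nabla)w=-2\sqrt3\rho\,q_0+(2\zeta+\rho)q_1-2(\zeta+\rho)q_2 .$$
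The level $h_g(-1.3028)$ has $w'=(-0.25919,0.22045,0.94033)$. This gives $\sqrt5\,\mathcal I=-5.7308$, $N=5.474$, and $f>42.0$. Therefore $f_h>77.2$.

### 3. Transitions to the empty $t_{2u}$ level

Let $\Gamma$ be this level, with $\epsilon=-1.43828$ and $b=-0.11722$. Since $t_2\otimes t_1=g\oplus h$, it couples only to the levels $\epsilon'=2.3028,\ 1,\ -1.3028,\ -2$.

The polynomial $F(\epsilon')=(\epsilon'+2)(\epsilon'+1.30278)$ vanishes on the two empty levels. On the two occupied levels, $\epsilon'-\epsilon\ge0.241F(\epsilon')$. So the strength into $\Gamma$ is at least $4(0.241)\sum_{\Gamma'}N_{\Gamma\Gamma'}F(\epsilon')$.

The last sum equals $\sum_{\psi\in\Gamma}\sum_\alpha\langle\psi|r_\alpha F(A)r_\alpha|\psi\rangle$. We evaluate it using
$$\mathbf r_m\cdot\mathbf r_{m'}=|\mathbf r_1|^2-\tfrac12|\mathbf r_m-\mathbf r_{m'}|^2,\qquad A^2=3+(A_{\rm p}^2-2)+\{A_{\rm p},A_{\rm h}\}.$$
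The last two terms of $A^2$ connect second neighbors in pentagons and hexagons. Their squared distances are $\tau^2d_{\rm p}^2=5.5044$ and $d_{\rm p}^2+d_{\rm h}^2+d_{\rm p}d_{\rm h}=6.0925$.

From $A_{\rm p}\psi=(\epsilon-A_{\rm h})\psi$ and $A_{\rm h}^2=1$, we obtain
$$\langle A_{\rm p}\rangle=\epsilon-b,\qquad\langle A_{\rm p}^2-2\rangle=\epsilon^2-2\epsilon b-1,\qquad\langle\{A_{\rm p},A_{\rm h}\}\rangle=2\epsilon b-2 .$$
Hence the sum is
$$3\Big\{|\mathbf r_1|^2F(\epsilon)-\tfrac12\Big[3.30278\big(d_{\rm p}^2(\epsilon-b)+d_{\rm h}^2b\big)+5.5044(\epsilon^2-2\epsilon b-1)+6.0925(2\epsilon b-2)\Big]\Big\},$$
which equals $3\{-0.958+8.018\}=21.18$. The strength into $\Gamma$ exceeds 20.4, and so $f_t>52.8+20.4=73.2$.

Inserting these values in Eq. (A1), we find $f_{\rm flat}<114.48-19.52-10.29<84.7$. This is Eq. (18).
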